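\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the largest subset of the sphere with no zero-sum triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a measurable subset of the unit sphere in $\RR^d$ in which no three vectors sum to zero has at most half of the surface measure, provided $d$ is sufficiently large. This answers a question of Bukh in high dimensions, where the previous bound was $1/2+O(1/d)$. Hemispheres are the only extremal sets, and they are stable with a linear rate that does not depend on $d$. We also show that sum-free subsets of the Euclidean ball have density less than $1/2$ for every $d\geq 8$, which confirms a conjecture of Ghosal and Tsarev for these balls.
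\end{abstract}

\section{Introduction}

A set $A\subseteq\RR^d$ is \emph{$\Delta$-free} if the equation $x+y+z=0$ has no solution in $A$, and \emph{sum-free} if the same holds for $x+y=z$. Let $\mu$ be the uniform probability measure on the unit sphere $\Sp^{d-1}\subset\RR^d$. All sets in this paper are Borel, which loses no generality. We study the quantity
\[\tau_d:=\sup\{\mu(A) : A\subseteq \Sp^{d-1}\text{ is $\Delta$-free}\}.\]
An open hemisphere is $\Delta$-free, so $\tau_d\geq 1/2$. Bukh asked whether $\tau_d=1/2$, or at least $\tau_d=1/2+o(1)$ as $d\to\infty$ (see \cite{GT26}). The asymptotic question was answered in 2026 by Ghosal and Tsarev~\cite{GT26}, and independently by D\'ucz and by Ge and Xu (see the note in \cite{GT26}). They proved that
\[\tau_d\leq \frac12+\frac1{2d}\quad\text{for odd }d,\qquad \tau_d\leq\frac12+\frac1{2(d+1)}\quad\text{for even }d.\]
To our knowledge, the exact value was not known for any $d\geq3$. Ghosal and Tsarev proposed a conjecture on unit distance digraphs that would reduce the error term to $e^{-\Omega(d)}$. We show that for large $d$ there is no error term at all.

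\begin{thm}\label{thm:main}
There are constants $c>0$ and $d_0$ such that the following holds for all $d\geq d_0$. For every $\Delta$-free set $A\subseteq\Sp^{d-1}$ there is a hemisphere $H$ with
\[\mu(A)\leq\frac12-c\,\mu(A\sd H).\]
In particular, $\tau_d=1/2$, and up to null sets the maximum is attained only by hemispheres.
\end{thm}

Some restriction on $d$ is needed. We have $\tau_2=2/3$, and for $d=3$ the set $\{x:|x_1|>1/2\}$ is $\Delta$-free with measure $1/2$. Our proof does not give a value for $d_0$, and it leaves $\tau_d$ undetermined for $3\leq d<d_0$.

Ghosal and Tsarev also conjectured that a sum-free subset of an origin-symmetric convex body has density at most $1/2$, and asked whether the same is true of $\Delta$-free subsets. They proved their conjecture for cubes. For the Euclidean ball they obtained the bound $1/2+e^{-\Omega(d)}$ and left the conjecture open. Integrating Theorem~\ref{thm:main} over concentric spheres answers their question for balls of dimension $d\geq d_0$. For sum-free sets we can give an explicit range of dimensions.

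\begin{thm}\label{thm:ball}
If $d\geq 8$, then every sum-free subset of the unit ball of $\RR^d$ has density at most $241/483<1/2$.
\end{thm}

The bound on $\tau_d$ in \cite{GT26} comes from averaging over rotations of a finite configuration, and no such average can give exactly $1/2$. Indeed, a finite configuration contains a $\Delta$-free subset consisting of an antipodal pair and half of the remaining points: take the pair and one side of a generic hyperplane through it.

We instead use the method by which Keevash and Lim~\cite{KL26}, building on Lepsveridze and Sun~\cite{LS23}, determined the density of the largest sum-free subset of the lattice cube. One cuts the ambient set into slices parallel to the boundary of the expected extremal set, and averages an inequality for one-dimensional fibers over a coupling of three slices. The coupling must be of the following kind (see \cite{WW16}).

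\begin{defn}
Three integrable distributions on $\RR^d$ are \emph{jointly mixable} if they are the laws of random vectors $X_1,X_2,X_3$ whose sum is almost surely constant.
\end{defn}

For the cube, Keevash and Lim construct the coupling by a fixed-point argument. For the sphere it comes from rotations, and the difficulty lies in using it. Suppose that $A$ is close to a hemisphere $H$. For $\omega$ on the equator, let $F(\omega)$ be the length of $A$ minus the length of $H$ on the meridian through $\omega$. If the meridians were parallel lines, then the couplings of the slices would give
\begin{equation}\label{eq:model}
F+2TF\leq 0,
\end{equation}
where $T$ is the Markov operator that passes from one point of a random zero-sum triple on the equator to another. Averaging gives $\EE F\leq0$. Equality forces $F$ to be linear, and a linear $F$ describes a rotation of $H$.

Meridians are not parallel, so \eqref{eq:model} holds only approximately. We show that its error is small compared with $\mu(A\sd H)$, however small the latter is. It follows that a counterexample to Theorem~\ref{thm:main} would be much closer to a rotation of $H$ than to $H$, which is impossible if $H$ is the nearest hemisphere. This argument is in Section~\ref{sec:fibers}. It starts from the following approximate result, proved in Section~\ref{sec:approx}.

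\begin{prop}\label{prop:approx}
Let $A\subseteq\Sp^{d-1}$ be $\Delta$-free with $\mu(A)\geq 1/2-o(1)$, where $d\to\infty$ along some sequence. Then there is a hemisphere $H$ with $\mu(A\sd H)=o(1)$.
\end{prop}

\section{Joint mixability}

For $\rho\in[-1,1]$ and a function $f$ on a unit sphere, let $T_\rho f(x)$ be the average of $f$ over the points $y$ with $\ip xy=\rho$. The operator $T_\rho$ preserves means and is a self-adjoint contraction on $L^2$. A \emph{random triple} is the image of a fixed zero-sum triple of unit vectors under a uniformly random orthogonal map. Any two of its points have inner product $-1/2$.

Fix $e\in\Sp^{d-1}$, where $d\geq4$. Let $\Omega:=\Sp^{d-1}\cap e^\perp$ be the equator, with uniform probability measure $\nu$. For $|t|<1$, define the slice at \emph{height} $t$ by $L(t):=\{te+\sqrt{1-t^2}\,\omega:\omega\in\Omega\}$. For $A\subseteq\Sp^{d-1}$, let
\[A_t:=\{\omega\in\Omega: te+\sqrt{1-t^2}\,\omega\in A\}.\]
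Then $\mu(A)=\int_{-1}^1\nu(A_t)\varphi(t)\,dt$, where
\[\varphi(t)=\varphi(0)(1-t^2)^{(d-3)/2},\qquad \varphi(0)=\Theta(\sqrt d).\]

\begin{lem}\label{lem:mix}
Let $t_1,t_2,t_3\in(-1,1)$ satisfy $t_1+t_2+t_3=0$ and $t_1^2+t_2^2+t_3^2\leq3/2$. Then the uniform distributions on $L(t_1),L(t_2),L(t_3)$ are jointly mixable, by a coupling with sum zero that is invariant under the orthogonal maps fixing $e$.
\end{lem}
\begin{proof}
Take unit vectors $x_1,x_2,x_3$ with sum zero and put $y=\frac23\sum_it_ix_i$. Then $\ip y{x_j}=t_j$ for each $j$, and $|y|^2=\frac23\sum_it_i^2\leq1$. Adding a vector orthogonal to all the $x_i$, we can make $y$ a unit vector without changing these inner products. After a rotation we have $y=e$, so $x_j\in L(t_j)$. Now apply a uniformly random orthogonal map fixing $e$.
\end{proof}

In this coupling, the points of $\Omega$ corresponding to $x_i$ and $x_j$ have inner product $\rho(t_i,t_j)$, where
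\[\rho(t,t'):=\frac{-1/2-tt'}{\sqrt{(1-t^2)(1-t'^2)}}.\]

\begin{cor}\label{cor:slices}
Let $A\subseteq\Sp^{d-1}$ be $\Delta$-free and let $t_1,t_2,t_3$ be as in Lemma~\ref{lem:mix}. Then every $\omega\in A_{t_1}$ satisfies
\[T_{\rho(t_1,t_2)}\ones_{A_{t_2}}(\omega)+T_{\rho(t_1,t_3)}\ones_{A_{t_3}}(\omega)\leq1.\]
\end{cor}
\begin{proof}
Condition the coupling on its first point being the point of $L(t_1)$ given by $\omega$. That is, use only the orthogonal maps fixing this point and $e$. The two terms are the probabilities that the second and third points lie in $A$, and these events are disjoint.
\end{proof}

\section{Slice estimates}

In this section we work on $\Sp^{n-1}$, and $o(1)$ refers to $n\to\infty$. Later $n$ will be $d$ or $d-1$. The following description of $T_\rho$ is classical (see \cite[Chapter~2]{AH12}).

\begin{fact}\label{fact:harmonics}
For $n\geq3$, the operator $T_\rho$ multiplies spherical harmonics of degree $k$ by
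\[\lambda_k(\rho)=\EE\big(\rho+i\sqrt{1-\rho^2}\,\xi\big)^k,\]
where $\xi$ is a coordinate of a uniform point of $\Sp^{n-2}$. Moreover,
\[\sum_{k\geq0}\binom{k+n-3}{k}\lambda_k(\rho)r^k=(1-2\rho r+r^2)^{-(n-2)/2}.\]
\end{fact}

\begin{lem}\label{lem:eigen}
For $|\rho|\leq3/4$ we have $\lambda_k(\rho)=\rho^k+O(n^{-1/2})$, uniformly in $k$. Consequently, for $|\rho|,|\rho'|\leq3/4$, the norm of $T_\rho-T_{\rho'}$ on $L^2$ is $O(|\rho-\rho'|+n^{-1/2})$.
\end{lem}
\begin{proof}
Let $z=\rho+i\sqrt{1-\rho^2}\,\xi$, so that $|\rho|\leq|z|\leq1$. If $|\xi|\leq1/2$, then $|z|$ is bounded away from $1$, so $|z^k-\rho^k|\leq k|z|^{k-1}|\xi|=O(|\xi|)$. Otherwise $|z^k-\rho^k|\leq2\leq4|\xi|$. The first claim follows since $\EE\xi^2=1/(n-1)$. The second follows since $|\rho^k-\rho'^k|=O(|\rho-\rho'|)$ uniformly in $k$.
\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\RR^n$, and let $U_\rho g(x):=\EE g(\rho x+\sqrt{1-\rho^2}\,Z)$, where $Z\sim\gamma$. We need three results about $\gamma$, none of which depends on the dimension. The first is the Gaussian Poincar\'e inequality. The second is a case of Nelson's hypercontractive inequality~\cite{N73}. The third is a case of the stability theorem of Mossel and Neeman~\cite{MN15} for Borell's inequality~\cite{B85}.

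\begin{fact}\label{fact:gauss}
The following hold on $(\RR^n,\gamma)$.
\begin{enumerate}
\item Every Lipschitz function $g$ satisfies $\Var g\leq\EE|\nabla g|^2$.
\item If $\rho^2\leq1/3$, then $\|U_\rho g\|_{10}\leq\|g\|_4$.
\item For every $\eta>0$ there is $\delta>0$, independent of $n$, with the following property. If $|\gamma(B)-1/2|\leq\delta$ and $\ip{\ones_B}{U_{1/2}\ones_B}\geq1/3-\delta$, then $\gamma(B\sd H)\leq\eta$ for some half-space $H$ with the origin on its boundary.
\end{enumerate}
\end{fact}

Here $1/3$ is the value of $\ip{\ones_H}{U_{1/2}\ones_H}$ for such a half-space. To transfer these results to the sphere, write $\tilde f(x):=f(x/|x|)$ for a function $f$ on $\Sp^{n-1}$.

\begin{lem}\label{lem:transfer}
Uniformly in $|\rho|\leq1/\sqrt2$ and $f\in L^2(\Sp^{n-1})$, we have $\|U_\rho\tilde f-\widetilde{T_\rho f}\|_2\leq o(1)\|f\|_2$.
\end{lem}
\begin{proof}
Let $X,Z\sim\gamma$ be independent, let $Y=\rho X+\sqrt{1-\rho^2}\,Z$, and let $R$ be the cosine of the angle between $X$ and $Y$. By rotational invariance, $R$ is independent of $X/|X|$, and
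\[U_\rho\tilde f(X)=\EE\big[(T_Rf)(X/|X|)\bigm| X\big].\]
By Jensen's inequality, the square of the norm in question is at most $\EE\|T_R-T_\rho\|^2\,\|f\|_2^2$. Now $R-\rho\to0$ in probability, uniformly in $\rho$, and $\|T_R-T_\rho\|\leq2$ always. Lemma~\ref{lem:eigen} completes the proof.
\end{proof}

\begin{lem}\label{lem:small}
Let $M\subseteq\Sp^{n-1}$ have measure $m$, and let $\rho^2\leq1/3$. Then the set $\{T_\rho\ones_M\geq1/2\}$ has measure at most $4^{10}m^{5/2}+o(1)m$, uniformly in $M$ and $\rho$.
\end{lem}
\begin{proof}
Let $f=\ones_M$. Wherever $\widetilde{T_\rho f}\geq1/2$, either $U_\rho\tilde f\geq1/4$ or $|U_\rho\tilde f-\widetilde{T_\rho f}|\geq1/4$. By Markov's inequality and Fact~\ref{fact:gauss}(2), the first event has probability at most $4^{10}m^{10/4}$. By Lemma~\ref{lem:transfer}, the second has probability $o(1)m$.
\end{proof}

\section{Approximate structure}\label{sec:approx}

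\subsection{Parity}

The odd integers form a $\Delta$-free set of density $1/2$. We first show that nothing on the sphere behaves like them.

\begin{lem}\label{lem:parity}
Let $d\geq4$ and $\chi:\Sp^{d-1}\to\{\pm1\}$. Let $\eta$ be the probability that a random triple $(x,y,z)$ has $\chi(x)\chi(y)\chi(z)=-1$. Then $\mu(\chi=-1)=O(\eta)$. If $\chi$ is even, then $\mu(\chi=-1)\leq7\eta$.
\end{lem}
\begin{proof}
Suppose first that $\chi$ is even. Consider the following points of $\RR^4\subseteq\RR^d$:
\begin{gather*}
q=0,\qquad p_\pm=\big(\pm\tfrac12,0,0,0\big),\qquad o=\big(0,\tfrac{\sqrt3}2,0,0\big),\\
y_\pm=\big(\pm\tfrac14,\tfrac{\sqrt3}4,\tfrac{\sqrt3}2,0\big),\qquad z=\Big(0,\tfrac{\sqrt3}4,\tfrac5{8\sqrt3},\sqrt{\tfrac{131}{192}}\Big).
\end{gather*}
The seven triangles
\[p_-p_+o,\qquad p_-oy_-,\qquad p_+oy_+,\qquad oy_-z,\qquad oy_+z,\qquad qy_-z,\qquad qy_+z\]
have all sides of length $1$. Each edge that occurs lies in exactly two of them, except for the five edges $p_-p_+$, $p_-y_-$, $y_-q$, $qy_+$, $y_+p_+$, which lie in one. Four of these five form two parallel pairs, since $y_--p_-=y_+-q$ and $y_--q=y_+-p_+$.

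Apply a uniformly random orthogonal map $\theta$, and label each edge by the value of $\chi$ at its edge vector. The direction of the edge does not matter, as $\chi$ is even. The edge vectors of each triangle, taken cyclically, form a random triple. So with probability at least $1-7\eta$, the labels on every triangle have product $1$. The product of all $21$ labels is $\chi(\theta(p_+-p_-))$, and $\theta(p_+-p_-)$ is uniform on the sphere. Hence $\mu(\chi=-1)\leq7\eta$.

In general, applying the even case to $\chi(x)\chi(-x)$ shows that $\chi(x)=\chi(-x)$ outside a set of measure $14\eta$. Thus $\chi$ agrees with an even function outside a set of measure $O(\eta)$, and we apply the even case to that function.
\end{proof}

To use the lemma, let $A$ be $\Delta$-free, let $f=\ones_A$ and $\chi=1-2f$, and let $N\in\{0,1,2\}$ be the number of points of a random triple that lie in $A$. Then $\EE N=3\mu(A)$ and $\PP(N=2)=\EE\binom N2=3\ip f{T_{-1/2}f}$. Therefore
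\begin{equation}\label{eq:eta}
\eta=\PP(N=1)=3\mu(A)-6\ip f{T_{-1/2}f}.
\end{equation}
This already gives Theorem~\ref{thm:ball}. The reduction to symmetric sets and the use of eigenvalues are from \cite{GT26}; Lemma~\ref{lem:parity} is what takes the bound below $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The uniform measure on $\Sp^{d+1}$ projects to the uniform measure on the unit ball of $\RR^d$, and preimages of sum-free sets under linear maps are sum-free. Since $d+1\geq9$, averaging over great subspheres shows that it is enough to bound the measure of a sum-free set $S\subseteq\Sp^9$. Choose an open hemisphere $H$ with $\mu(S\cap H)\geq\mu(S)/2$, and let $A=(S\cap H)\cup-(S\cap H)$. Then $A$ is symmetric and $\Delta$-free, and $\alpha:=\mu(A)\geq\mu(S)$. We may assume that $\alpha>0$.

We claim that on $\Sp^9$ we have $\lambda_k(-1/2)=\lambda_k(1/2)\geq-1/22$ for all even $k$. By Fact~\ref{fact:harmonics}, $\binom{k+7}7\lambda_k(1/2)$ is the coefficient of $r^k$ in
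\[(1-r+r^2)^{-4}=(1+4r+6r^2+4r^3+r^4)\sum_{j\geq0}(-1)^j\binom{j+3}3r^{3j}.\]
This gives $\lambda_2(1/2)>0$ and $\lambda_4(1/2)=-15/330=-1/22$. For $k\geq6$ and $j=\lfloor k/3\rfloor$, it gives $|\lambda_k(1/2)|\leq6\binom{j+3}3/\binom{3j+7}7$. This bound decreases with $j$, and equals $60/1716<1/22$ at $j=2$. The claim follows.

As $f=\ones_A$ is even, we deduce that $\ip f{T_{-1/2}f}\geq\alpha^2-\alpha(1-\alpha)/22$. By Lemma~\ref{lem:parity} and \eqref{eq:eta},
\[\alpha\leq7\eta\leq21\alpha(1-2\alpha)+\tfrac{21}{11}\alpha(1-\alpha).\]
This rearranges to $483\alpha\leq241$.
\end{proof}

\subsection{Proof of the approximate result}

Following \cite{GT26}, we use $A$ to define a digraph with no directed triangle. Such digraphs have edge density at most $1/2+o(1)$, by the directed form of Mantel's theorem~\cite{BH70}. We need to understand the case of near equality, which we do through the distribution of the out-degrees.

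\begin{proof}[Proof of Proposition~\ref{prop:approx}]
It suffices to show that every subsequence has a further subsequence on which the conclusion holds. Let $f=\ones_A$ and $a=T_{1/\sqrt2}f$. For orthogonal unit vectors $u,v$, write $u\to v$ if $(u-v)/\sqrt2\in A$. Let $(u,v,w)$ be a uniformly random orthonormal triple. We never have $u\to v\to w\to u$, and
\[\PP(u\to v\mid u)=a(u),\qquad\PP(u\to v\mid v)=a(-v).\]

By Lemma~\ref{lem:eigen}, $T_0$ is within $o(1)$ in operator norm of the projection onto the constants. Applying this on $\Sp^{d-1}$ and on the unit sphere of $v^\perp$, we see that for any functions $g,g'$ with values in $[0,1]$,
\begin{equation}\label{eq:indep}
\big\|\EE[g(v)\mid u]-\EE g\big\|_2=o(1),\qquad\big\|\EE[g'(v,w)\mid u,v]-\EE[g'(v,w)\mid v]\big\|_2=o(1).
\end{equation}
If $u\to v$, then the events $v\to w$ and $w\to u$ are disjoint. Hence there is a function $\zeta(u,v)$ with $\|\zeta\|_2=o(1)$ such that
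\begin{equation}\label{eq:degrees}
u\to v\quad\Longrightarrow\quad a(v)+a(-u)\leq1+\zeta(u,v).
\end{equation}

Pass to a subsequence on which $(a(u),a(-u))$ converges in distribution to a pair $(X,Y)$ in $[0,1]^2$. Then $X$ and $Y$ have the same law, and $\EE X=\lim\mu(A)\geq1/2$. Let $J(y)=\PP(X\leq y)$.

\begin{claim}\label{claim:XY}
Almost surely $X\leq J(1-Y)$.
\end{claim}
\begin{proof}
Fix $y\in\RR$ and $\eta>0$. If $a(-u)>y$, then \eqref{eq:degrees} gives
\[a(u)\leq\PP\big(a(v)\leq1-y+\eta\bigm| u\big)+\PP(\zeta>\eta\mid u).\]
By \eqref{eq:indep}, the right-hand side is at most $J(1-y+\eta)+\eta$ outside a set of $u$ of measure $o(1)$. So the event that $Y>y$ and $X>J(1-y+\eta)+\eta$ is null. We now let $y$ and $\eta$ range over the rationals and use the right-continuity of $J$.
\end{proof}

Let $b=U_{1/\sqrt2}\tilde f$. By Lemma~\ref{lem:transfer}, the law of $b$ under $\gamma$ also converges to that of $X$.

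\begin{claim}\label{claim:law}
We have $\EE X=1/2$. For some $\kappa\in[0,1/2]$, the law of $X$ is that of a uniform point of $[0,1]$ rounded to the nearest point of $[\kappa,1-\kappa]$.
\end{claim}
\begin{proof}
We first show that the support of $X$ is an interval. We have $\nabla b(x)=\EE[Z\tilde f((x+Z)/\sqrt2)]$, so $|\nabla b|\leq1$. Suppose that the support misses $[r,r']$, where $r<r'$, but has points on both sides of it. Let $\psi$ be continuous, equal to $0$ below $r$ and to $1$ above $r'$, and linear in between. Then $\Var\psi(b)$ is bounded away from $0$, whereas $\EE|\nabla\psi(b)|^2\leq(r'-r)^{-2}\gamma(r\leq b\leq r')=o(1)$. This contradicts Fact~\ref{fact:gauss}(1).

It follows that the quantile function $Q:[0,1]\to[0,1]$ of $X$ is continuous. Let $p\in(0,1)$ and $0<p'<1-p$. The events $X\geq Q(p)$ and $Y\geq Q(p')$ have probabilities at least $1-p$ and $1-p'$, so they occur together with positive probability. By Claim~\ref{claim:XY}, $Q(p)\leq J(1-Q(p'))$. Letting $p'$ increase to $1-p$ gives $Q(p)\leq J(1-Q(1-p))$, so
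\begin{equation}\label{eq:quantile}
Q(Q(p))\leq1-Q(1-p)\qquad\text{whenever }Q(p)>0.
\end{equation}

If $Q(p)\geq p$, then $Q(p)\leq Q(Q(p))$, and \eqref{eq:quantile} gives $Q(p)+Q(1-p)\leq1$. The same holds by symmetry if $Q(1-p)\geq1-p$, and it holds trivially in the remaining case. Since $\int_0^1Q=\EE X\geq1/2$, we must have $Q(p)+Q(1-p)=1$ for all $p$. In particular $\EE X=1/2$, and the range of $Q$ is $[\kappa,1-\kappa]$ for some $\kappa\leq1/2$.

Now \eqref{eq:quantile} says that $Q(y)\leq y$ for $y\in(\kappa,1-\kappa)$. Replacing $y$ by $1-y$ gives $Q(y)=y$ on this interval. By monotonicity, $Q=\kappa$ on $[0,\kappa]$ and $Q=1-\kappa$ on $[1-\kappa,1]$.
\end{proof}

We consider three cases.

\medskip\noindent
\underline{Case $0<\kappa<1/2$}. Here $J(y)=y$ on $[\kappa,1-\kappa)$, so Claim~\ref{claim:XY} gives $X+Y\leq1$ when $Y>\kappa$. This also holds when $Y=\kappa$, as $X\leq1-\kappa$. Since $\EE X=\EE Y=1/2$, we have $X+Y=1$ almost surely.

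Fix a small $\eta>0$ and let $V=\{a<\kappa+\eta\}$, so that $\mu(V)=\kappa+\eta+o(1)$. By \eqref{eq:degrees} and the identity $X+Y=1$, if $u\in V$ and $u\to v$, then $a(v)<\kappa+2\eta$ outside an event of probability $o(1)$. Hence
\[\PP(u\in V,\ u\to v,\ v\notin V)\leq\eta+o(1).\]
We also have $\PP(u\in V,\ u\to v)=\EE[a\ones_V]\geq\kappa^2-o(1)$. By \eqref{eq:indep},
\[\PP(u,v\in V)=(\kappa+\eta)^2+o(1),\qquad\PP(u,v,w\in V)=(\kappa+\eta)^3+o(1).\]
Therefore $\PP(u,v\in V,\ u\not\to v)\leq3\eta+o(1)$. If $9\eta<\kappa^3$, then $u\to v\to w\to u$ with positive probability. So this case cannot occur.

\medskip\noindent
\underline{Case $\kappa=1/2$}. Let $\chi=1-2f$, with harmonic components $\chi_k$. Then $\|T_{1/\sqrt2}\chi\|_2=\|1-2a\|_2=o(1)$, so $\sum_k2^{-k}\|\chi_k\|_2^2=o(1)$ by Lemma~\ref{lem:eigen}. The same lemma now gives $\ip\chi{T_{-1/2}\chi}=o(1)$. As $\mu(A)\to1/2$, this means that $\ip f{T_{-1/2}f}=1/4+o(1)$. By \eqref{eq:eta} and Lemma~\ref{lem:parity} we get $\mu(A)=o(1)$. So this case cannot occur either.

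\medskip\noindent
\underline{Case $\kappa=0$}. Now $X$ is uniform on $[0,1]$, so $\ip{\tilde f}{U_{1/2}\tilde f}=\|b\|_2^2\to\EE X^2=1/3$. By Fact~\ref{fact:gauss}(3), the cone over $A$ differs from a half-space through the origin by a set of Gaussian measure $o(1)$. Restricting to the sphere gives the required hemisphere.
\end{proof}

\section{Fibers near the equator}\label{sec:fibers}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of dimensions $d\to\infty$ and $\Delta$-free sets $A\subseteq\Sp^{d-1}$ such that
\begin{equation}\label{eq:counter}
\mu(A)>\tfrac12-o(1)\,\mu(A\sd H),
\end{equation}
where $H=\{x:\ip ex>0\}$ is a hemisphere minimizing $\mu(A\sd H)$. A minimizer exists by compactness. Let
\[P:=A\setminus H,\qquad M:=H\setminus A,\qquad\eps:=\mu(P),\qquad h:=\eps/\varphi(0).\]
By \eqref{eq:counter}, we have $\eps>0$ and $\mu(M)\leq(1+o(1))\eps$. By Proposition~\ref{prop:approx}, we have $\eps=o(1)$, so $h=o(d^{-1/2})$.

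Fix a large constant $K$, and take $d$ to be large in terms of $K$. In this section, implied constants do not depend on $K$ or $d$, while the $o(1)$ terms may depend on $K$. Let $W$ be the band of points with height in $[-Kh,3Kh]$. For $t>0$, write
\[p(t):=\nu(A_{-t}),\qquad m(t):=\nu(M_t)=1-\nu(A_t).\]

We first show that almost all of $P$ lies in $W$. Points of $P$ that are further from the equator force much larger losses from $H$.

\begin{lem}\label{lem:tail}
We have $\mu(P\setminus W)=O(K^{-3/2}\eps)$.
\end{lem}
\begin{proof}
We must bound $\int_{Kh}^1p(t)\varphi(t)\,dt$. We may assume that $\mu(M)\leq2\eps$.

Suppose first that $t\geq K/\sqrt d$. Corollary~\ref{cor:slices} with heights $(-t,t/2,t/2)$ shows that $T_{\rho(-t,t/2)}\ones_{M_{t/2}}\geq1/2$ on $A_{-t}$. By Markov's inequality, $p(t)\leq2m(t/2)$. Also
\[\varphi(t)/\varphi(t/2)\leq(1-3t^2/4)^{(d-3)/2}\leq e^{-K^2/4}.\]
So this range of $t$ contributes at most $4e^{-K^2/4}\mu(M)=O(K^{-3/2}\eps)$.

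Now suppose that $Kh\leq t\leq K/\sqrt d$. Since $\varphi$ decreases on $[0,1]$, we have
\[\bar m(t):=\frac2t\int_{t/4}^{3t/4}m(r)\,dr\leq\frac{2\mu(M)}{t\varphi(t)}\leq\frac{4h\varphi(0)}{t\varphi(t)}.\]
If $t\leq1/\sqrt d$, then $\varphi(t)\geq\varphi(0)/2$, so $\bar m(t)\leq8/K$. Otherwise $\bar m(t)\leq4e^{K^2}h\sqrt d=o(1)$, so the same bound holds.

By averaging, there is $r\in[t/4,3t/4]$ with $m(r)+m(t-r)\leq2\bar m(t)$. Apply Corollary~\ref{cor:slices} with heights $(-t,r,t-r)$. At every point of $A_{-t}$, one of the functions
\[T_{\rho(-t,r)}\ones_{M_r}\qquad\text{and}\qquad T_{\rho(-t,t-r)}\ones_{M_{t-r}}\]
is at least $1/2$. Both values of $\rho$ are $-1/2+o(1)$, so Lemma~\ref{lem:small} gives
\[p(t)\leq O\big(\bar m(t)^{5/2}\big)+o(1)\bar m(t)=O(K^{-3/2})\,\bar m(t).\]
Finally,
\[\int_0^1\bar m(t)\varphi(t)\,dt\leq\int_0^1m(r)\varphi(r)\int_{4r/3}^{4r}\frac2t\,dt\,dr=(2\log3)\mu(M)=O(\eps).\qedhere\]
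\end{proof}

Inside $W$ we measure heights in units of $h$. Define functions on $\Omega$ by
\[a_s:=\ones_{A_{sh}},\qquad F:=\int_{-K}^{3K}(a_s-\ones_{s>0})\,ds,\qquad G:=2T_{-1/2}F.\]
Thus $F(\omega)$ is the excess of $A$ over $H$ on the fiber of $W$ through $\omega$. We have $-3K\leq F\leq K$ and $-6K\leq G\leq2K$. Norms and expectations of functions on $\Omega$ are taken with respect to $\nu$.

Throughout $W$ we have $\varphi=(1-o(1))\varphi(0)$, and $h\varphi(0)=\eps$. Hence
\begin{equation}\label{eq:meanF}
\eps\,\EE F=\mu(P\cap W)-\mu(M\cap W)+o(\eps),\qquad\|F\|_1=O(1).
\end{equation}
Together with Lemma~\ref{lem:tail} and the bound $\mu(M)\leq(1+o(1))\eps$, this gives
\begin{equation}\label{eq:lowerF}
\EE F\geq-O(K^{-3/2}).
\end{equation}

The next lemma is the fiber inequality. It says that, up to a small error, $A$ lies above the graph of $G$.

\begin{lem}\label{lem:fiber}
The function $D:=\int_{-K}^{3K}a_s\ones_{s<G}\,ds$ satisfies $\EE D=o(1)$.
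\end{lem}
\begin{proof}
As $G\leq2K$, only $s\in[-K,2K]$ contribute. Fix such an $s$ and a point $\omega$ with $a_s(\omega)=1$. Write $T_{s,r}$ for $T_{\rho(sh,rh)}$. The interval $I=[-s/2-2K,-s/2+2K]$ is preserved by the reflection $r\mapsto-s-r$. Apply Corollary~\ref{cor:slices} with heights $(sh,rh,(-s-r)h)$ and integrate over $r\in I$. The two terms have the same integral, so
\[\int_IT_{s,r}a_r(\omega)\,dr\leq2K.\]

The left endpoint of $I$ is less than $-K$, and the right endpoint $\beta=2K-s/2$ lies in $[0,3K]$. Since $a_r\geq0$ for all $r$, and $a_r-1\leq0$ for $r>\beta$, it follows that
\[\int_{-K}^{3K}T_{s,r}(a_r-\ones_{r>0})(\omega)\,dr\leq\int_{-K}^{\beta}T_{s,r}a_r(\omega)\,dr-\beta\leq\frac s2.\]
Write the left-hand side as $T_{-1/2}F(\omega)-E_s(\omega)$. We have $\rho(sh,rh)=-1/2+o(1)$ uniformly in $s$ and $r$, so Lemma~\ref{lem:eigen} gives $\|E_s\|_2=o(1)$ uniformly in $s$.

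We have shown that $a_s(\omega)=1$ implies $G(\omega)\leq s+2E_s(\omega)$. For any fixed $\delta>0$, the values $s\in[G-\delta,G)$ contribute at most $\delta$ to $D$. Therefore
\[\EE D\leq\delta+\int_{-K}^{2K}\nu(2E_s>\delta)\,ds=\delta+o(1).\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

We can now derive the approximate form of \eqref{eq:model} and analyse its equality case.

\begin{lem}\label{lem:linear}
We have $\mu(M\setminus W)=O(K^{-3/2}\eps)$. Moreover, there is a linear function $\ell$ on $\Omega$ with $\|\ell\|_2=O(1)$ and
\[\int_{-K}^{3K}\|a_s-\ones_{s\geq-\ell}\|_1\,ds=O(K^{-1/4}).\]
\end{lem}
\begin{proof}
Since $G\leq3K$, we have
\begin{equation}\label{eq:FG}
F+G\leq F+\max(G,-K)=\int_{-K}^{3K}(a_s-\ones_{s\geq G})\,ds\leq D.
\end{equation}
Also $\EE(F+G)=3\,\EE F$, so Lemma~\ref{lem:fiber} gives $\EE F\leq o(1)$. By \eqref{eq:meanF} and Lemma~\ref{lem:tail}, we get $\mu(M\cap W)\geq(1-O(K^{-3/2}))\eps$. This proves the first assertion.

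Next we use the identity $|y|=2\max(y,0)-y$. By \eqref{eq:FG}, each of the quantities
\[\|F+G\|_1\qquad\text{and}\qquad\int_{-K}^{3K}\|a_s-\ones_{s\geq G}\|_1\,ds\]
is at most $2\,\EE D-3\,\EE F$, which is $O(K^{-3/2})$ by Lemma~\ref{lem:fiber} and \eqref{eq:lowerF}. As $|F+G|\leq9K$, we deduce that
\[\|(1+2T_{-1/2})F\|_2=\|F+G\|_2=O(K^{-1/4}).\]

The operator $1+2T_{-1/2}$ annihilates linear functions. By Lemma~\ref{lem:eigen}, its eigenvalue in every degree $k\neq1$ is $1+2(-1/2)^k+o(1)\geq1/2$. Let $\ell$ be the component of $F$ of degree one. Then $\|F-\ell\|_2=O(K^{-1/4})$. Since $G+\ell=2T_{-1/2}(F-\ell)$, we get
\[\int_{-K}^{3K}\|\ones_{s\geq G}-\ones_{s\geq-\ell}\|_1\,ds\leq\|G+\ell\|_1=O(K^{-1/4}).\]
The triangle inequality now gives the required approximation of $a_s$.

Finally, $\|\ell\|_1=O(1)$ by \eqref{eq:meanF}. A linear function on a sphere satisfies $\|\ell\|_4^4\leq3\|\ell\|_2^4$, so H\"older's inequality gives $\|\ell\|_2\leq\sqrt3\,\|\ell\|_1=O(1)$.
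\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the counterexamples above. Write $\ell(\omega)=\ip\xi\omega$ with $\xi\in e^\perp$, and consider the hemisphere $H'=\{x:\ip{e+h\xi}x>0\}$. Its slices are
\[H'_{sh}=\{\omega\in\Omega:s>-\sqrt{1-s^2h^2}\,\ell(\omega)\}.\]
For each $\omega$, the set of $s\in[-K,3K]$ for which this condition disagrees with $s\geq-\ell(\omega)$ has length at most $9K^2h^2|\ell(\omega)|$. As $\varphi\leq\varphi(0)$, Lemma~\ref{lem:linear} gives
\[\mu\big((A\sd H')\cap W\big)\leq\eps\int_{-K}^{3K}\nu(A_{sh}\sd H'_{sh})\,ds=O(K^{-1/4}\eps).\]

A point of $H\sd H'$ outside $W$ has $K\leq|s|\leq|\ell(\omega)|$. Hence
\[\mu\big((H\sd H')\setminus W\big)\leq2\eps\,\EE\max(|\ell|-K,0)\leq2\eps\|\ell\|_2^2/K=O(\eps/K).\]
By Lemmas~\ref{lem:tail} and~\ref{lem:linear}, we also have $\mu((A\sd H)\setminus W)=O(K^{-3/2}\eps)$. Adding the three bounds, we obtain $\mu(A\sd H')=O(K^{-1/4}\eps)$. If $K$ is large enough, this is less than $\eps\leq\mu(A\sd H)$, which contradicts the choice of $H$.
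\end{proof}

\section{Concluding remarks}

Averaging over great subspheres shows that $\tau_d$ is non-increasing in $d$. By Theorem~\ref{thm:main}, there is therefore a least dimension, at least $3$, from which point on $\tau_d=1/2$. The whole of Bukh's question for $d\geq3$ would follow from a positive answer to the next problem.

\begin{prob}
Is $\tau_3=1/2$?
\end{prob}

Theorem~\ref{thm:ball} extends to origin-centred ellipsoids by a linear change of variables. The conjecture of Ghosal and Tsarev remains open for general symmetric bodies. We finish by showing that joint mixability cannot be avoided there, even if one asks only for a bound smaller than $1$.

\begin{prop}
Let $R$ be an origin-symmetric convex body. If three copies of the uniform distribution on $R$ are not jointly mixable, then the symmetric convex bodies $R^n$ have sum-free subsets of density tending to $1$ as $n\to\infty$.
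\end{prop}
\begin{proof}
Consider the distributions $(\delta_x+\delta_y+\delta_z)/3$, where $x,y,z\in R$ and $x+y+z=0$. Their mixtures form a weakly compact convex set. This set does not contain the uniform distribution on $R$, since otherwise permuting the three points at random would give a coupling with sum zero. By the Hahn--Banach theorem, there is a continuous function $g$ on $R$ with $\int_Rg<0$ and $g(x)+g(y)+g(z)\geq0$ for every such triple. Replacing $g(x)$ by $g(x)+g(-x)$, we may assume that $g$ is even.

The set $\{(x_1,\ldots,x_n)\in R^n:\sum_ig(x_i)<0\}$ is then $\Delta$-free and symmetric, so it is sum-free. Its density tends to $1$ by the law of large numbers.
\end{proof}

\end{document}
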